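\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jx}{\langle x\rangle}

\title[Embedded eigenvalues of higher order operators]{Kato's theorem holds for higher order Schr\"odinger operators at all but countably many couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive eigenvalues of $(-\Delta)^m+gV$ in $\R^n$, where $m\ge2$, $n\ge1$ and $g$ is a coupling constant. Such eigenvalues can occur even for smooth compactly supported $V$, and their absence is a standing assumption in the dispersive theory of these operators. We prove that for every bounded real potential with $V(x)=o(|x|^{-1})$, the pairs $(\lambda,g)$ for which $\lambda>0$ is an eigenvalue form a discrete set. Hence Kato's theorem on the absence of positive eigenvalues holds for all but countably many $g$. This is optimal: for $n\ge2$, any countable set of nonzero couplings is exceptional for some smooth potential in the same class. For compactly supported $V$, discreteness also holds for fractional, relativistic and anisotropic homogeneous operators. The proof continues the embedded eigenvalues to an analytic subset of $\C^2$ and applies Liouville's theorem for subharmonic functions.
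\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and problems}

Let $m\ge2$ and $n\ge1$. On $L^2(\R^n)$ we consider the operators
\[
H_g=H_0+gV(x),\qquad H_0=(-\Delta)^m,\qquad g\in\R,
\]
where $V$ is real, bounded and decays at infinity. The essential spectrum of $H_g$ is $[0,\infty)$. The question is whether there are eigenvalues embedded in it.

For $m=1$ the answer is classical. Kato \cite{K1} proved that there are no positive eigenvalues if $V(x)=o(|x|^{-1})$, and the example of von Neumann and Wigner shows that $O(|x|^{-1})$ is not enough. Later versions are due to Froese and Herbst \cite{FH}, Ionescu and Jerison \cite{IJ}, and Koch and Tataru \cite{KT}, among others.

For $m\ge2$ Kato's theorem is false. For even $m$, Feng, Soffer, Wu and Yao \cite[Section 7]{FSWY} constructed $V\in C_0^\infty(\R^n)$ such that $(-\Delta)^m+V$ has a positive eigenvalue. They therefore proved their Kato--Jensen, local decay and Strichartz estimates under the assumption that no such eigenvalue exists, and they asked for effective criteria for this assumption. The same assumption appears in the later work on wave operators and $L^1$--$L^\infty$ estimates, from \cite{EG1,EG2,MWY} to the recent paper \cite{CSWY}.

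The available information is of three kinds. First, for a fixed short range potential the positive eigenvalues are discrete in $(0,\infty)$; see Agmon \cite{Ag} and H\"ormander \cite{Ho}. Second, they are absent under structural conditions: for repulsive potentials \cite{FSWY}, and for potentials that are small in a suitable sense \cite{IKL,CFK}. See \cite{ILS} for conditions on nonlocal operators. Third, an embedded eigenvalue disappears under a perturbation that satisfies the Fermi golden rule; see Agmon, Herbst and Skibsted \cite{AHS} and Costin and Soffer \cite{CS}. Arguments of this type give absence for generic potentials. On the other hand, an embedded eigenvalue can persist along a manifold of potentials \cite{AHM,DMS}.

None of these results applies to a given large potential of arbitrary shape. A generic set of potentials may miss the line $\{gV:g\in\R\}$, and the golden rule is a condition on an unknown eigenfunction, which may fail. Thus it was conceivable that an eigenvalue $\lambda(g)$ travels inside the continuous spectrum for a whole interval of couplings. For matrix operators with decoupled channels this does happen. Compare the other standard spectral assumption, that zero be a regular point: for $n>2m$ and rapidly decaying $V$ it fails only for a discrete set of $g$, by compactness.

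In this paper we show that embedded eigenvalues of $(-\Delta)^m+gV$ never persist in $g$. The only hypothesis on the bounded potential $V$ is Kato's decay condition.

\subsection{Main results}

We write $\jx=(1+|x|^2)^{1/2}$ and $L^2_s=\{f:\jx^sf\in L^2(\R^n)\}$. The space of bounded operators from $L^2_s$ to $L^2_{s'}$ is $B(s,s')$, and an unlabelled norm is the $L^2$ norm or its operator norm. Given $H_0$ and $V$, put
\[
\mathcal P=\big\{(\lambda,g)\in(0,\infty)\times\R:\ \lambda\text{ is an eigenvalue of }H_0+gV\big\}.
\]
The projection of $\mathcal P$ to the $g$-axis is denoted by $\mathcal E$. Its elements are the \emph{exceptional couplings}.

\begin{theorem}\label{main}
Let $m\ge2$, $n\ge1$, and let $V\in L^\infty(\R^n)$ be real with
\begin{equation}\label{decay}
\lim_{R\to\infty}\big\||x|V\big\|_{L^\infty(|x|>R)}=0.
\end{equation}
Let $H_0=(-\Delta)^m$ or, more generally, $H_0=\prod_{j=1}^m(-\Delta+c_j)$ with $c_1=0$ and all $c_j\ge0$. Then $\mathcal P$ has no accumulation point in $(0,\infty)\times\R$. In particular, for all but countably many $g\in\R$, the operator $H_0+gV$ has no positive eigenvalue.
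\end{theorem}

\begin{remark}
The theorem contains an instability statement that needs no golden rule. If $\lambda_0>0$ is an eigenvalue of $H_0+V$, of any multiplicity, then there is $\epsilon>0$ such that $H_0+gV$ has no eigenvalue in $(\lambda_0-\epsilon,\lambda_0+\epsilon)$ whenever $0<|g-1|<\epsilon$. The product form of $H_0$ includes the mixed dispersion operator $\Delta^2-\Delta$.
\end{remark}

The next result shows that the word ``countably'' cannot be improved. For instance, $\mathcal E$ may contain every nonzero rational number.

\begin{theorem}\label{optimal}
Let $m\ge2$, $n\ge2$, $H_0=(-\Delta)^m$ and $1<\beta<2m$. For every countable set $\mathcal G\subset\R\setminus\{0\}$ there is a real radial $V\in C^\infty(\R^n)$ with $|V(x)|\lesssim\jx^{-\beta}$ such that $\mathcal G\subset\mathcal E$.
\end{theorem}

Thus, for $n\ge2$, a set of nonzero couplings is contained in the exceptional set of some potential in Kato's class if and only if it is countable.

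For compactly supported potentials the method does not require $H_0$ to be isotropic or local.

\begin{theorem}\label{nonlocal}
Let $n\ge1$, and let $V\in L^\infty(\R^n)$ be real and compactly supported. Let $H_0=p(D)$, where either
\begin{enumerate}
\item[(i)] $p$ is continuous, even, positive away from the origin, and homogeneous of some degree $\varrho>0$; or
\item[(ii)] $p(\xi)=\sqrt{M^2+|\xi|^2}-M$ with $M>0$.
\end{enumerate}
Then $\mathcal P$ has no accumulation point in $(0,\infty)\times\R$, and $\mathcal E$ is countable.
\end{theorem}

Case (i) covers $(-\Delta)^s$ for all $s>0$ and all positive homogeneous elliptic polynomials. Table \ref{table} compares these results with earlier ones.

\begin{table}[h]
\renewcommand\arraystretch{1.4}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Operator $H_0$} & {\bf Potential} & {\bf Exceptional $g$} & {\bf Reference}\\
\hline
$-\Delta$ & $o(|x|^{-1})$ & none & \cite{K1}\\
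\hline
$(-\Delta)^m$ & repulsive & none with $g>0$ & \cite{FSWY}\\
\hline
$(-\Delta)^m$, $m$ even & some $V\in C_0^\infty$ & at least one & \cite{FSWY}\\
\hline
$(-\Delta)^m$ & $o(|x|^{-1})$ & countable (optimal) & Theorems \ref{main}, \ref{optimal}\\
\hline
even, homogeneous & compact support & countable & Theorem \ref{nonlocal}\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{Positive eigenvalues of $H_0+gV$}\label{table}
\end{table}

We now return to decay estimates. Let $n>2m$ and $H_0=(-\Delta)^m$. Put $v=|V|^{1/2}$, and let $U=1$ where $V\ge0$ and $U=-1$ elsewhere. As in \cite{FSWY}, zero is a \emph{regular point} of $H_g$ if $I+gUvH_0^{-1}v$ is invertible on $L^2$. Let $\mathcal T$ be the set of real $g$ for which it is not.

\begin{corollary}\label{dispersive}
Let $m\ge2$, $n>2m$, and let $V$ be real with $|V(x)|\lesssim\jx^{-\beta}$ for some $\beta>n+5$. Then $\mathcal E$ can accumulate only at points of the discrete set $\mathcal T$, and $\mathcal E\cup\mathcal T$ is closed and countable. For every real $g\notin\mathcal E\cup\mathcal T$,
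\[
\big\|e^{-itH_g}P_{ac}(H_g)\big\|_{B(s,-s)}\lesssim(1+|t|)^{-\frac n{2m}},\qquad s>n/2,
\]
and the local decay and endpoint Strichartz estimates of \cite{FSWY} hold. If in addition $n<4m-1$, or $V$ is a Schwartz function, then the wave operators are bounded on $L^p$ for $1\le p\le\infty$, and
\[
\big\|e^{-itH_g}P_{ac}(H_g)\big\|_{L^1\to L^\infty}\lesssim|t|^{-\frac n{2m}}.
\]
\end{corollary}

The estimates themselves are those of \cite{FSWY} and of Erdo\u gan and Green \cite{EG2}. The new point is that their spectral hypotheses are verified, for each $V$, off a closed countable set of couplings.

\begin{remark}
Our results do not decide whether one particular $g$ is exceptional. We also do not treat unbounded or long range potentials, and for the operators of Theorem \ref{nonlocal} we do not know whether \eqref{decay} is sufficient.
\end{remark}

Let us describe the proof of Theorem \ref{main}. For $\lambda\notin(-\infty,0]$, solutions of $(H_0-\lambda)\psi=0$ have one slowest exponential rate $a(\lambda)$. It vanishes when $\lambda>0$, and it is separated from the other rates. An embedded eigenfunction decays faster than $a(\lambda)$. This property still makes sense for complex $\lambda$ and $g$, and it defines a set $Z\subset\C^2$. We show that $Z$ is analytic. If $Z$ contained a curve, self-adjointness would allow us to continue the curve across the negative $\lambda$-axis. Then $\log(|\lambda|/|g|)$, maximized over the sheets of the curve, would be subharmonic and bounded above on $\C\setminus\{0\}$. Liouville's theorem rules this out.

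Several ingredients have well known antecedents. The decay argument follows the method of \cite{K1,FH}; for real parameters, decay rates for general elliptic operators were studied by Herbst and Skibsted \cite{HS}. Green operators with complex phases, and their analyticity in one component of the phase, go back to Faddeev \cite{Fa}. Their weighted bounds go back to Sylvester and Uhlmann \cite{SU}, and we derive these from Hardy's inequality, in the spirit of Haberman and Tataru \cite{HT}. The subharmonicity argument is modelled on Vesentini's theorem on the spectral radius \cite{Ve}. Complex coupling parameters and potential theory were used for resonances by Christiansen \cite{Chr}.

The paper is organized as follows. Section \ref{sec-decay} proves exponential decay, and Section \ref{sec-analytic} proves that $Z$ is analytic. Section \ref{sec-absence} contains the Liouville argument and the proofs of Theorems \ref{main} and \ref{nonlocal}. Corollary \ref{dispersive} is proved in Section \ref{sec-disp}, and Theorem \ref{optimal} in Section \ref{sec-examples}.

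\section{Exponential decay of eigenfunctions}\label{sec-decay}

In this section and the next, $V$ and $H_0$ are as in Theorem \ref{main}. We write
\[
H_0=F(-\Delta),\qquad F(t)=\prod_{j=1}^m(t+c_j),\qquad \Omega=\C\setminus(-\infty,0].
\]

\subsection{The roots of the symbol}

For $t\in\C$ put $\sigma(t)=|\im\sqrt t|$, so that $2\sigma(t)^2=|t|-\re t$.

\begin{lemma}\label{roots}
For $\lambda\in\Omega$, exactly one root $t(\lambda)$ of $F(t)=\lambda$ minimizes $\sigma$, and this root is simple. The function $t(\lambda)$ is holomorphic on $\Omega$, positive on $(0,\infty)$, and satisfies $t(\bar\lambda)=\overline{t(\lambda)}$.
\end{lemma}

\begin{proof}
If $\lambda>0$, there is exactly one root in $[0,\infty)$, and it is positive and simple. The other roots have $\sigma>0$.

Let $\im\lambda\ne0$. All roots are simple, because $F'$ has only real zeros. Suppose two roots have the same value $\tau$ of $\sigma$, and write them as $(x+i\tau)^2$ and $(x'+i\tau)^2$ with $x,x'\in\R$. The quantity
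\[
\big|F\big((x+i\tau)^2\big)\big|^2=\prod_{j=1}^m\big(x^2+(\tau+\sqrt{c_j})^2\big)\big(x^2+(\tau-\sqrt{c_j})^2\big)
\]
is strictly increasing in $x^2$. Hence $x'=\pm x$. If $x'=-x$, the two roots are conjugate, which forces $\lambda=\bar\lambda$. So the roots coincide.

The remaining claims follow from uniqueness, the continuity of roots, and the implicit function theorem.
\end{proof}

Write
\[
F(t)-\lambda=\big(t-t(\lambda)\big)Q_\lambda(t),\qquad a(\lambda)=\sigma\big(t(\lambda)\big),\qquad b(\lambda)=\min\{\sigma(t):Q_\lambda(t)=0\}.
\]
The functions $a$ and $b$ are continuous on $\Omega$, and $0\le a<b$.

Recall that $(-\Delta-z)^{-1}$ is convolution with a function in $e^{-\tau|x|}L^1$ whenever $0\le\tau<\sigma(z)$. Hence the same is true of $Q_\lambda(-\Delta)^{-1}$ for $0\le\tau<b(\lambda)$. By Young's inequality, for every real function $\varphi$ with Lipschitz constant at most $\tau<b(\lambda)$,
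\begin{equation}\label{Qinv}
\|e^\varphi\psi\|\le C_{\lambda,\tau}\|e^\varphi Q_\lambda(-\Delta)\psi\|,\qquad \psi\in H^{2m}(\R^n).
\end{equation}

\subsection{A weighted estimate}

We need an estimate at complex energy. The imaginary part of the weight below is chosen to cancel the imaginary part of the energy.

\begin{lemma}\label{carleman}
Let $t\in\C$ and $\kappa_0,C_0>0$. There are $\delta,R_0>0$ with the following property. Let $\Phi=\Phi(r)$ be a smooth complex function of $r=|x|>0$ such that
\[
\re\Phi'\ge0,\qquad|\Phi'|\le C_0,\qquad|r\Phi''|\le\delta,\qquad(\Phi')^2+t\in[\kappa_0^2,\infty).
\]
If $u\in H^2(\R^n)$ is supported in $\{|x|>R_0\}$ and $e^\Phi u,\ e^\Phi\nabla u\in L^2$, then
\[
\|e^\Phi u\|\le2\kappa_0^{-1}\big\||x|e^\Phi(\Delta+t)u\big\|.
\]
\end{lemma}

\begin{proof}
First let $u$ be smooth and compactly supported. Regard
\[
y=r^{\frac{n-1}2}e^\Phi u,\qquad f=-r^{\frac{n-1}2}e^\Phi(\Delta+t)u
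\]
as functions of $r$ with values in $L^2(S^{n-1})$. Put $K=(\Phi')^2+t$, which is real, and
$M=-\Delta_{S^{n-1}}+\frac14(n-1)(n-3)\ge-\frac14$. For $n=1$ the sphere consists of two points and $M=0$. Then
\[
f=-y''+r^{-2}My-Ky+2\Phi'y'+\Phi''y .
\]
Pair this with $2ry'$, take real parts, and integrate by parts in $r$:
\[
2\re\!\int\langle f,ry'\rangle\,dr=\int\Big((1+4r\re\Phi')|y'|^2+r^{-2}\langle My,y\rangle+(rK)'|y|^2+2\re\langle r\Phi''y,y'\rangle\Big)dr .
\]
Since $(rK)'=K+2r\Phi'\Phi''\ge\kappa_0^2-2C_0\delta$, we obtain
\begin{align*}
\|y'\|^2+\Big(\kappa_0^2-2C_0\delta-\frac1{4R_0^2}\Big)\|y\|^2&\le2\|y'\|\big(\|rf\|+\delta\|y\|\big)\\
&\le\|y'\|^2+2\|rf\|^2+2\delta^2\|y\|^2 .
\end{align*}
The estimate follows if $2C_0\delta+2\delta^2+(4R_0^2)^{-1}\le\kappa_0^2/2$.

By density it holds for compactly supported $u\in H^2$. In general, apply it to $\chi(x/\rho)u$, where $\chi\in C_0^\infty$ equals one near the origin, and let $\rho\to\infty$. The error $|x|\,|[\Delta,\chi(x/\rho)]u|$ is bounded by $C(|u|+|\nabla u|)$ and is supported where $|x|\gtrsim\rho$. So its weighted norm tends to zero.
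\end{proof}

Fix $\lambda\in\Omega$ and write $t(\lambda)=(\alpha_1+i\alpha_2)^2$ with real $\alpha_1,\alpha_2$. Thus $|\alpha_2|=a(\lambda)$. For $s>a(\lambda)$ define $\gamma(s)=s-i\alpha_1\alpha_2/s$. Then
\begin{equation}\label{gamma}
\re\gamma(s)=s,\qquad\gamma(s)^2+t(\lambda)=(s^2-\alpha_2^2)\big(1+\alpha_1^2s^{-2}\big)>0 .
\end{equation}
If $\lambda>0$, then $\gamma(s)=s$, and $\gamma(s)^2+t(\lambda)$ is positive also at $s=0$.

\begin{proposition}\label{expdecay}
Let $(\lambda,g)\in\Omega\times\C$, and let $\psi\in H^{2m}(\R^n)$ solve $(H_0+gV-\lambda)\psi=0$. Suppose $e^{\tau_0|x|}\psi\in L^2$, where either $\tau_0>a(\lambda)$, or $\tau_0=0$ and $\lambda>0$. Then $e^{\tau|x|}\psi\in L^2$ for every $\tau<b(\lambda)$.
\end{proposition}

\begin{proof}
We may assume $\tau_0<\tau<b(\lambda)$. Put $t=t(\lambda)$ and $u=Q_\lambda(-\Delta)\psi\in H^2$. Then
\[
(\Delta+t)u=gV\psi .
\]
Interior elliptic estimates on unit balls give $e^{\tau_0|x|}\partial^\nu\psi\in L^2$ for $|\nu|\le2m$. Hence $e^{\tau_0|x|}u$ and $e^{\tau_0|x|}\nabla u$ belong to $L^2$.

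On $[\tau_0,\tau]$ the function $\gamma$ is smooth, $|\gamma|\le C_0$, and $\gamma^2+t\ge\kappa_0^2$ for some $C_0,\kappa_0>0$. Let $\delta$ and $R_0$ be given by Lemma \ref{carleman}. Choose a smooth function $S:\R\to[\tau_0,\tau]$ which equals $\tau$ on $(-\infty,0]$, equals $\tau_0$ near $+\infty$, and varies so slowly that $|(\gamma\circ S)'|\le\delta$. For $L>1$ put
\[
\Phi_L(r)=\int_0^r\gamma\big(S(\log(\rho/L))\big)\,d\rho,\qquad\varphi_L=\re\Phi_L .
\]
Each $\Phi_L$ satisfies the hypotheses of Lemma \ref{carleman}. Moreover $0\le\varphi_L'\le\tau$, $\varphi_L=\tau r$ for $r\le L$, and $\varphi_L-\tau_0r$ is bounded.

Let $R>R_0$, and let $\chi_R$ be a smooth cutoff which vanishes for $|x|\le R$ and equals one for $|x|\ge R+1$. Put $\epsilon(R)=\||x|V\|_{L^\infty(|x|>R)}$. Applying Lemma \ref{carleman} to $\chi_Ru$ and then using \eqref{Qinv}, we get
\[
\|e^{\varphi_L}u\|\le C\epsilon(R)\|e^{\varphi_L}\psi\|+C_R\le C'\epsilon(R)\|e^{\varphi_L}u\|+C_R .
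\]
Here $C'$ is independent of $R$ and $L$, and $C_R$ is independent of $L$. The left side is finite. By \eqref{decay} we can fix $R$ with $C'\epsilon(R)\le1/2$. Then $\|e^{\varphi_L}u\|\le2C_R$ for all $L$, and so $e^{\tau|x|}u\in L^2$. Now use \eqref{Qinv} once more.
\end{proof}

\section{Analytic continuation of embedded eigenvalues}\label{sec-analytic}

\begin{definition}\label{defZ}
Let $Z$ be the set of $(\lambda,g)\in\Omega\times\C$ for which there is a nonzero $\psi\in H^{2m}(\R^n)$ with
\[
(H_0+gV-\lambda)\psi=0,\qquad e^{\tau|x|}\psi\in L^2\ \text{ for some }\tau>a(\lambda).
\]
\end{definition}

Since $a(\lambda)=0$ for $\lambda>0$, Proposition \ref{expdecay} shows that $\mathcal P\subset Z$.

An \emph{analytic subset} of an open set $\mathcal O\subset\C^2$ is a set which, near each point of $\mathcal O$, is the common zero set of finitely many holomorphic functions. In particular it is closed in $\mathcal O$. The common zero set of an arbitrary family of holomorphic functions is analytic; see \cite{Ch}. The goal of this section is the following statement.

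\begin{proposition}\label{analytic}
$Z$ is an analytic subset of $\Omega\times\C$.
\end{proposition}

\subsection{Overdetermined Fredholm families}

The following lemma is standard.

\begin{lemma}\label{fredholm}
Let $X,Y$ be Hilbert spaces, and let $A(z):X\to Y$ be a holomorphic family of bounded operators on an open set $\mathcal O\subset\C^2$. Suppose there is a bounded operator $B:Y\to X$ such that $BA(z)-I$ is compact for every $z$. Then $\{z:\ker A(z)\ne\{0\}\}$ is an analytic subset of $\mathcal O$.
\end{lemma}

\begin{proof}
Fix $z_0$. The operator $A(z_0)$ has a finite dimensional kernel $X_0$ and a closed range $Y_1$. Let $\Pi$ be the orthogonal projection onto $Y_1$. For $z$ near $z_0$ the map $\Pi A(z):X_0^\perp\to Y_1$ is invertible. So $\ker\Pi A(z)$ is the range of the injective holomorphic map
\[
J(z):X_0\to X,\qquad J(z)x=x-\big(\Pi A(z)|_{X_0^\perp}\big)^{-1}\Pi A(z)x .
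\]
Hence $A(z)$ has a kernel if and only if $A(z)J(z)$ has one. If $X_0=\{0\}$, this does not happen. Otherwise let $x_1,\dots,x_d$ be a basis of $X_0$. The condition is then that the holomorphic function $\det\big(\langle A(z)J(z)x_i,y_j\rangle\big)_{i,j}$ vanishes at $z$ for every choice of $y_1,\dots,y_d\in Y$.
\end{proof}

\subsection{Green operators with complex phases}

Fix $\lambda_0\in\Omega$. Choose $s_0\in(a(\lambda_0),b(\lambda_0))$ and $\theta\in(0,1)$ with $\theta s_0>a(\lambda_0)$. By \eqref{gamma} there is $\zeta_0\in\C$ with
\[
\re\zeta_0=s_0,\qquad\kappa^2:=\zeta_0^2+t(\lambda_0)>0 .
\]
Keeping $\kappa$ fixed, let $\zeta(\lambda)=\sqrt{\kappa^2-t(\lambda)}$ be the holomorphic branch with $\zeta(\lambda_0)=\zeta_0$. Choose a small disc $\mathcal D$ about $\lambda_0$ such that on its closure
\begin{equation}\label{window}
a(\lambda)<\theta\re\zeta(\lambda)<\re\zeta(\lambda)<b(\lambda).
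\end{equation}

Let $e\in\R^n$ be a unit vector. The operator $e^{\zeta(\lambda)e\cdot x}(H_0-\lambda)e^{-\zeta(\lambda)e\cdot x}$ has the symbol
\begin{equation}\label{symbol}
P_{e,\lambda}(\xi)=\big(|\xi|^2-\kappa^2+2i\zeta(\lambda)\,e\cdot\xi\big)\,Q_\lambda\big((\xi+i\zeta(\lambda)e)^2\big),
\end{equation}
where $w^2=w\cdot w$ for $w\in\C^n$. The reason for fixing $\kappa$ is that the real zeros of this symbol do not move with $\lambda$.

\begin{lemma}\label{faddeev}
For $\lambda\in\mathcal D$, the Fourier multiplier $G_e(\lambda)=P_{e,\lambda}(D)^{-1}$ belongs to $B(\frac12,-\frac12)$ and depends holomorphically on $\lambda$. The operator $G_e(\lambda)V$ is compact on $L^2_{-1/2}$.
\end{lemma}

\begin{proof}
Put $d(\xi)=\big||\xi|^2-\kappa^2\big|+|e\cdot\xi|$. The first factor in \eqref{symbol} has imaginary part $2(\re\zeta)\,e\cdot\xi$. Hence its modulus is comparable to $d(\xi)$, uniformly in $\lambda\in\mathcal D$.

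For the second factor, write $\xi+i\zeta e=\eta+i\tau e$ with $\eta$ real and $\tau=\re\zeta$. The number $z=(\eta+i\tau e)^2$ satisfies $|z|\le|\eta|^2+\tau^2$ and $\re z=|\eta|^2-\tau^2$. So $\sigma(z)\le\tau<b(\lambda)$, and $Q_\lambda(z)\ne0$. By ellipticity and compactness, $|Q_\lambda(z)|\gtrsim\langle\xi\rangle^{2m-2}$. Therefore
\begin{equation}\label{symbolbound}
\frac{\langle\xi\rangle^{2m}}{|P_{e,\lambda}(\xi)|}\lesssim1+\frac1{d(\xi)},\qquad\lambda\in\mathcal D .
\end{equation}

The zero set of $d$ is compact, and it is empty if $n=1$. Near each of its points, the functions $\eta_1=e\cdot\xi$ and $\eta_2=|\xi|^2-\kappa^2$ are part of a smooth coordinate system. We use the fractional Hardy inequality in two variables,
\[
\int_{\R^2}\frac{|h(\eta)|^2}{|\eta|}\,d\eta\lesssim\|h\|^2_{H^{1/2}(\R^2)} .
\]
The space $H^{1/2}$ is preserved by smooth cutoffs and local changes of variables. So a partition of unity gives
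\begin{equation}\label{hardy}
\int\Big(1+\frac1{d(\xi)}\Big)|\widehat f(\xi)|^2\,d\xi\lesssim\|\widehat f\|_{H^{1/2}}^2\simeq\|f\|^2_{L^2_{1/2}} .
\end{equation}

By \eqref{symbolbound}, \eqref{hardy} and the Cauchy--Schwarz inequality, the formula
\[
\langle G_e(\lambda)f,h\rangle=\int\frac{\widehat f(\xi)\,\overline{\widehat h(\xi)}}{P_{e,\lambda}(\xi)}\,d\xi,\qquad f,h\in L^2_{1/2},
\]
defines a uniformly bounded family in $B(\frac12,-\frac12)$. The integrand is holomorphic in $\lambda$ for almost every $\xi$ and has an integrable majorant. Hence the family is holomorphic. The same bounds hold for $\partial^\nu G_e(\lambda)$ and $\partial^\nu G_e(\lambda)^*$ with $|\nu|\le2m$.

By \eqref{decay}, $V$ is a limit in $B(-\frac12,\frac12)$ of bounded compactly supported functions. So it suffices to prove compactness for such $V$. In that case the dual operator $VG_e(\lambda)^*$ is compact on $L^2_{1/2}$ by the Rellich--Kondrachov theorem, since $G_e(\lambda)^*$ maps $L^2_{1/2}$ into $H^{2m}_{\rm loc}$.
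\end{proof}

Two facts are immediate from the definition. For $f\in L^2_{1/2}$ we have $P_{e,\lambda}(D)G_e(\lambda)f=f$ in the sense of distributions. If $u\in L^2$ and $P_{e,\lambda}(D)u=f\in L^2_{1/2}$, then $u=G_e(\lambda)f$, because $P_{e,\lambda}\ne0$ almost everywhere.

\subsection{Proof of Proposition \ref{analytic}}

It suffices to show that $Z\cap(\mathcal D\times\C)$ is analytic. Choose unit vectors $e_1,\dots,e_N$ such that
\[
\theta|x|\le q(x):=\max_je_j\cdot x\le|x| .
\]
Let $\mu_j(\lambda)$ be multiplication by $\exp\big(-\zeta(\lambda)(q(x)-e_j\cdot x)\big)$. This function has modulus at most one, so $\mu_j(\lambda)$ is a holomorphic family of bounded operators on $X=L^2_{-1/2}$. Define
\[
A(\lambda,g):X\to X^N,\qquad A(\lambda,g)\phi=\Big(\big(I+gG_{e_j}(\lambda)V\big)\mu_j(\lambda)\phi\Big)_{j=1}^N .
\]
Partition $\R^n$ into measurable sets such that $q(x)=e_j\cdot x$ on the $j$-th set, and let $\chi_j$ be their indicator functions. Then $\chi_j\mu_j=\chi_j$. With $B(f_1,\dots,f_N)=\sum\chi_jf_j$, we find that
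\[
BA(\lambda,g)-I=g\sum_j\chi_jG_{e_j}(\lambda)V\mu_j(\lambda)
\]
is compact. By Lemma \ref{fredholm}, it remains to prove that $(\lambda,g)\in Z$ if and only if $A(\lambda,g)$ has a nontrivial kernel. We relate $\phi$ and $\psi$ by $\phi=e^{\zeta q}\psi$, so that $\mu_j\phi=e^{\zeta e_j\cdot x}\psi$.

Let $\psi$ be as in Definition \ref{defZ}. By Proposition \ref{expdecay} and \eqref{window}, $\phi\in L^2$. The eigenvalue equation gives
\begin{equation}\label{conj}
P_{e_j,\lambda}(D)\,\mu_j\phi=-gV\mu_j\phi ,
\end{equation}
and the right side is in $L^2_{1/2}$. Hence $\mu_j\phi=-gG_{e_j}(\lambda)V\mu_j\phi$ for each $j$. That is, $A(\lambda,g)\phi=0$.

Conversely, let $0\ne\phi\in X$ and $A(\lambda,g)\phi=0$. Applying $P_{e_1,\lambda}(D)$ to the first component gives \eqref{conj} with $j=1$. So $(H_0+gV-\lambda)\psi=0$ in the sense of distributions. Since $|\psi|\le e^{-\theta(\re\zeta)|x|}|\phi|$, we have $e^{\tau|x|}\psi\in L^2$ for all $\tau<\theta\re\zeta$. By \eqref{window} this includes some $\tau>a(\lambda)$. Finally $\psi\in L^2$ and $H_0\psi\in L^2$, so $\psi\in H^{2m}$. Thus $(\lambda,g)\in Z$. \qed

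\section{Absence of embedded eigenvalues}\label{sec-absence}

\subsection{A Liouville type theorem}

The next proposition is purely operator theoretic. It is here that the linear dependence on $g$ is used.

\begin{proposition}\label{liouville}
Let $H_0\ge0$ be a self-adjoint operator with $\ker H_0=\{0\}$. Let $V$ be a bounded self-adjoint operator such that $V(H_0+1)^{-1}$ is compact. Suppose that $Z$ is an analytic subset of $\Omega\times\C$ with the following properties.
\begin{enumerate}
\item[(i)] If $(\lambda,g)\in Z$, then $(\bar\lambda,\bar g)\in Z$.
\item[(ii)] $Z$ contains no point with $g=0$.
\item[(iii)] If $(\lambda,g)\in Z$ and $\im\lambda\ne0$, then $\lambda$ is an eigenvalue of $H_0+gV$.
\end{enumerate}
Then $Z$ has no accumulation point in $\Omega\times\C$.
\end{proposition}

\begin{proof}
Since $Z$ is closed, we must show that the set $\Gamma$ of its non-isolated points is empty. Let $\overline\Gamma$ be the closure of $\Gamma$ in $(\C\setminus\{0\})\times\C$. It has the same points over $\Omega$ as $\Gamma$.

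If $\lambda\notin[0,\infty)$ is an eigenvalue of $H_0+gV$ with eigenvector $\psi$, then $\psi=-g(H_0-\lambda)^{-1}V\psi$. By (iii) and continuity,
\begin{equation}\label{apriori}
\operatorname{dist}\big(\lambda,[0,\infty)\big)\le|g|\,\|V\|,\qquad(\lambda,g)\in\overline\Gamma .
\end{equation}
Together with (ii), this shows that $\overline\Gamma$ contains no point with $g=0$.

\smallskip
\emph{Step 1. Through every point $(\lambda_0,g_0)\in\overline\Gamma$ there passes a branch}
\begin{equation}\label{branch}
s\mapsto\big(\lambda_0+s^N,\,g(s)\big)\in\overline\Gamma,\qquad|s|\text{ small},
\end{equation}
\emph{where $N\ge1$, and $g(s)$ is holomorphic with $g(0)=g_0$.}

Let $\lambda_0\in\Omega$. Each slice $\{g:(\lambda,g)\in Z\}$ is an analytic subset of $\C$ which omits $0$, and so it is discrete. Hence $Z$ has dimension one at $(\lambda_0,g_0)$ and contains no piece of a line $\{\lambda\}\times\C$. The Puiseux parametrization of an irreducible component of the germ of $Z$ at this point gives \eqref{branch}; see \cite{Ch}.

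Now let $\lambda_0<0$. For $\re\lambda<0$ put
\[
\mathcal B(\lambda)=(H_0-\lambda)^{-1/2}V(H_0-\lambda)^{-1/2}.
\]
This is a holomorphic family of compact operators, self-adjoint for real $\lambda$. By (iii) and continuity,
\begin{equation}\label{BS}
-1/g\ \text{ is an eigenvalue of }\mathcal B(\lambda)\quad\text{whenever }(\lambda,g)\in\overline\Gamma\text{ and }\re\lambda<0 .
\end{equation}
In particular $g_0$ is real. By Rellich's theorem \cite[Chapter VII, \S3]{K2}, the eigenvalues of a self-adjoint holomorphic family near an isolated eigenvalue of finite multiplicity are given by holomorphic functions, real on the real axis. So there are discs $\mathcal D\subset\{\re\lambda<0\}$ and $\mathcal U$, centered at $\lambda_0$ and $g_0$, and holomorphic functions $g_1,\dots,g_L$ on $\mathcal D$, such that
\[
g_j(\lambda_0)=g_0,\qquad g_j(\bar\lambda)=\overline{g_j(\lambda)},
\]
and $\overline\Gamma\cap(\mathcal D\times\mathcal U)$ is contained in the union of their graphs.

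Let $\mathcal D_\pm$ be the upper and lower open halves of $\mathcal D$. Since $(\lambda_0,g_0)\in\overline\Gamma$, property (i) shows that $\Gamma$ has a point in $\mathcal D_+\times\mathcal U$. The branch through that point covers an open set of values of $\lambda$. Hence for some $j$ the set
\[
\{\lambda\in\mathcal D_+:(\lambda,g_j(\lambda))\in Z\}
\]
is uncountable. It is an analytic subset of the connected set $\mathcal D_+$, so it is all of $\mathcal D_+$. By (i), the graph of $g_j$ over $\mathcal D_-$ lies in $Z$ as well. Therefore the whole graph of $g_j$ over $\mathcal D$ lies in $\overline\Gamma$. This is \eqref{branch} with $N=1$.

\smallskip
\emph{Step 2. The function}
\[
w(\lambda)=\sup\Big\{\log\frac{|\lambda|}{|g|}:(\lambda,g)\in\overline\Gamma\Big\},\qquad\sup\emptyset=-\infty,
\]
\emph{is subharmonic on $\C\setminus\{0\}$ or identically $-\infty$.}

The set $\overline\Gamma$ is closed and omits $g=0$. Hence $w<+\infty$, $w$ is upper semicontinuous, and the supremum is attained whenever it is finite. Suppose it is attained at $(\lambda_0,g_0)$, and take a branch \eqref{branch}. Then
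\[
w(\lambda_0+s^N)\ge\log|\lambda_0+s^N|-\log|g(s)| .
\]
The right side is harmonic near $s=0$ and equals $w(\lambda_0)$ at $s=0$. Averaging over $|s|=\epsilon$ shows that $w(\lambda_0)$ is at most the mean of $w$ over the circle $|\lambda-\lambda_0|=\epsilon^N$, for all small $\epsilon$. This proves the claim.

\smallskip
\emph{Step 3. The function $w$ is constant.}

By \eqref{apriori},
\[
w(\lambda)\le\log\|V\|-\log|\sin\arg\lambda|,\qquad\im\lambda\ne0 .
\]
The function $\log|\sin\vartheta|$ is integrable on $[0,2\pi]$. So the mean of the right side over the disc with center $\lambda$ and radius $|\lambda|/2$ is bounded independently of $\lambda\ne0$. By Step 2, $w$ is bounded above on $\C\setminus\{0\}$. A subharmonic function that is bounded above extends across an isolated point, and one that is bounded above on $\C$ is constant \cite{Ra}. Hence $w$ is a constant in $[-\infty,\infty)$.

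\smallskip
\emph{Step 4. The constant is $-\infty$.}

Let $0<r<1$. By \eqref{BS},
\[
e^{w(-r)}\le r\|\mathcal B(-r)\|\le\big\|V(H_0+1)^{-1/2}J_r\big\|,\qquad J_r=\Big(\frac{r(H_0+1)}{H_0+r}\Big)^{1/2}.
\]
The operators $J_r$ are self-adjoint contractions. Since $\ker H_0=\{0\}$, they tend strongly to zero as $r\downarrow0$. The operator $V(H_0+1)^{-1/2}$ is compact, so the right side tends to zero. Hence $w\equiv-\infty$, and $\Gamma$ is empty.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The operator $H_0=F(-\Delta)$ is nonnegative and has no eigenvalues. Since $V$ tends to zero at infinity, $V(H_0+1)^{-1}$ is compact. The set $Z$ of Definition \ref{defZ} is analytic by Proposition \ref{analytic}. It satisfies (i), because $V$ is real and $a(\bar\lambda)=a(\lambda)$. It satisfies (ii), because $H_0$ has no eigenvalues, and it satisfies (iii) by definition.

By Proposition \ref{liouville}, $Z$ has no accumulation point in $\Omega\times\C$. Since $\mathcal P\subset Z$, the set $\mathcal P$ meets each compact subset of $(0,\infty)\times\R$ in a finite set. So $\mathcal P$ and $\mathcal E$ are countable. \qed

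\subsection{Proof of Theorem \ref{nonlocal}}

In both cases there are a continuous even function $h$, homogeneous of degree one and positive away from the origin, and a holomorphic function $k$ on $\Omega$, such that
\[
h(\xi)=k(p(\xi)),\qquad\xi\ne0 .
\]
In case (i) take $h=p^{1/\varrho}$ and $k(\lambda)=\lambda^{1/\varrho}$. In case (ii) take $h=|\xi|$ and $k(\lambda)=\lambda^{1/2}(\lambda+2M)^{1/2}$. The function $k$ maps $(0,\infty)$ onto itself with $k'>0$, and $k(\bar\lambda)=\overline{k(\lambda)}$. The operators $H_0$ and $V$ satisfy the hypotheses of Proposition \ref{liouville}.

Let $\Sigma=\{h=1\}$. There is a finite even measure $\nu$ on $\Sigma$ such that $d\xi=r^{n-1}dr\,d\nu(\omega)$ for $\xi=r\omega$. Let $B$ be a ball containing the support of $V$. Functions in $L^2(B)$ have entire Fourier transforms. With the unitary normalization of the Fourier transform, define for $\lambda\in\Omega$
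\begin{gather*}
T(\lambda):L^2(B)\to L^2(\Sigma,\nu),\qquad T(\lambda)f(\omega)=\widehat f\big(k(\lambda)\omega\big),\\
E(\lambda)=k(\lambda)^{n-1}k'(\lambda)\,T(\bar\lambda)^*T(\lambda).
\end{gather*}
Both families are holomorphic on $\Omega$. For nonreal $\lambda$ we have, as a weak integral on $L^2(B)$,
\[
K(\lambda):=1_B(H_0-\lambda)^{-1}1_B=\int_0^\infty\frac{E(s)}{s-\lambda}\,ds .
\]
Deforming the contour near a point of $(0,\infty)$ shows that $K$ continues from the upper half-plane to a holomorphic family $K_+$ on $\Omega$, with $K_+=K+2\pi iE$ in the lower half-plane. The operators $K_+(\lambda)$ are compact.

Let $Z$ be the set of $(\lambda,g)\in\Omega\times\C$ for which there is a nonzero $f\in L^2(B)$ with
\begin{equation}\label{system}
f+gVK_+(\lambda)f=0,\qquad T(\lambda)f=0 .
\end{equation}
By Lemma \ref{fredholm}, $Z$ is analytic. Property (ii) of Proposition \ref{liouville} is clear.

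The second equation in \eqref{system} gives $E(\lambda)f=0$. Hence $K_+(\lambda)f=K(\lambda)f$ for nonreal $\lambda$, while for $\lambda>0$ the vector $K_+(\lambda)f$ is the limit of both $K(\lambda+i\epsilon)f$ and $K(\lambda-i\epsilon)f$. For nonreal $\lambda$ it follows that $(H_0-\lambda)^{-1}f$ is an eigenfunction of $H_0+gV$. This is (iii). Since $p$ is real and even,
\[
\overline{K(\lambda)f}=K(\bar\lambda)\bar f,\qquad T(\bar\lambda)\bar f(\omega)=\overline{T(\lambda)f(-\omega)} .
\]
So $\bar f$ solves \eqref{system} at $(\bar\lambda,\bar g)$. This is (i). By Proposition \ref{liouville}, $Z$ has no accumulation point.

It remains to check that $\mathcal P\subset Z$. Let $\psi$ be an eigenfunction for $(\lambda,g)\in\mathcal P$, and put $f=(H_0-\lambda)\psi=-gV\psi\in L^2(B)$. Then $f\ne0$, and
\[
\int_0^\infty\frac{k(s)^{n-1}k'(s)\|T(s)f\|^2}{|s-\lambda|^2}\,ds=\|\psi\|^2<\infty .
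\]
By continuity $T(\lambda)f=0$. By dominated convergence $(H_0-\lambda-i\epsilon)^{-1}f\to\psi$ in $L^2$ as $\epsilon\downarrow0$. So $K_+(\lambda)f=1_B\psi$, and \eqref{system} holds. \qed

\section{Decay estimates}\label{sec-disp}

\begin{proof}[\bf Proof of Corollary \ref{dispersive}]
We use two known facts about the free resolvent, valid for $n>2m$ and $\beta>n+4$. The operator $vH_0^{-1}v$ is compact \cite{FSWY}, and
\begin{equation}\label{zero}
\big\|v(H_0-\lambda-i0)^{-1}v-vH_0^{-1}v\big\|\to0\qquad\text{as }\lambda\downarrow0 ;
\end{equation}
see \cite[Section 4]{EG2}. The first fact shows that $\mathcal T$ has no finite accumulation point.

Next we show that $\lambda$ stays bounded when $(\lambda,g)\in\mathcal P$ and $g$ is bounded. Let $\psi$ be a normalized eigenfunction and $\Lambda=x\cdot\nabla+n/2$. By Proposition \ref{expdecay} and interior estimates, $\psi$ and its derivatives up to order $2m$ lie in an exponentially weighted $L^2$ space. This justifies the virial identity
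\[
m\langle H_0\psi,\psi\rangle=\re\langle H_0\psi,\Lambda\psi\rangle=-g\re\langle V\psi,\Lambda\psi\rangle .
\]
The right side is at most $C|g|\big(1+\langle H_0\psi,\psi\rangle^{1/2m}\big)$. So $\langle H_0\psi,\psi\rangle$ is bounded, and hence so is $\lambda\le\langle H_0\psi,\psi\rangle+|g|\|V\|_\infty$.

Now let $g_j\in\mathcal E$ be distinct and converge to $g$. Choose corresponding eigenvalues $\lambda_j>0$ and eigenfunctions $\psi_j$. The $\lambda_j$ are bounded, so Theorem \ref{main} forces $\lambda_j\to0$. By dominated convergence on the Fourier side,
\[
\psi_j=-g_j(H_0-\lambda_j-i0)^{-1}V\psi_j .
\]
Therefore $Uv\psi_j$ is a nonzero element of the kernel of $I+g_jUv(H_0-\lambda_j-i0)^{-1}v$. By \eqref{zero}, the limit $I+gUvH_0^{-1}v$ is not invertible. That is, $g\in\mathcal T$. Hence $\mathcal E\cup\mathcal T$ is closed, and it is countable by Theorem \ref{main}.

If $g\notin\mathcal E\cup\mathcal T$, then $H_g$ has no positive eigenvalue and zero is a regular point. Under these two conditions, the Kato--Jensen and local decay estimates are proved in \cite{FSWY} for $\beta>n$, and the endpoint Strichartz estimates for $\beta>n+4$. Under the same two conditions, the bounds on the wave operators and the $L^1$--$L^\infty$ estimate are proved in \cite[Section 1]{EG2} for $\beta>n+5$, provided one further norm of $V$ is finite. For $n<4m-1$ this norm is $\|\jx^{(4m+1-n)/2+\delta}V\|$ with a small $\delta>0$, which is finite under our assumption. For $n\ge4m-1$ it is a weighted Sobolev or Fourier--Lebesgue norm, which is finite for Schwartz functions.
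\end{proof}

\section{Examples with prescribed exceptional couplings}\label{sec-examples}

In this section $H_0=(-\Delta)^m$ and $n\ge2$. The potential in Theorem \ref{optimal} will be supported on a sequence of distant spherical shells, one for each prescribed coupling. On a single shell we recover the potential from a nonvanishing eigenfunction, as in \cite[Section 7]{FSWY}. The interaction between the shells is handled by a fixed point argument.

For each integer $\ell>2m$ fix a real spherical harmonic $Y_\ell\ne0$ of degree $\ell$. Let $\mathcal H_\ell$ be the set of real functions $f(|x|)Y_\ell(x/|x|)$. We call $f$ the \emph{profile}. We use the Rellich inequality
\begin{equation}\label{rellich}
\big\||x|^{-2m}u\big\|\le\rho_\ell\|H_0u\|,\qquad u\in H^{2m}\cap\mathcal H_\ell,\qquad\rho_\ell=(\ell-2m)^{-2m}.
\end{equation}
To see this, note that $r^{2m}\Delta^m$ multiplies $r^sY_\ell$ by
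\[
\prod_{j=0}^{m-1}(s-2j-\ell)(s-2j+\ell+n-2).
\]
On the line $\re s=2m-n/2$, each of the $2m$ factors has modulus at least $\ell-2m$. Smooth functions in $\mathcal H_\ell$ vanish to order $\ell$ at the origin. So \eqref{rellich} follows from the Plancherel theorem for the Mellin transform and density. Thus $T=|x|^{-2m}H_0^{-1}$ extends to an operator on $L^2\cap\mathcal H_\ell$ of norm at most $\rho_\ell$.

\subsection{One shell}

\begin{lemma}\label{shell}
Let $M>0$, and let $\ell>2m$ satisfy $8M\rho_\ell\le1$. There are $\epsilon\in(0,1)$, a compact interval $I\subset(\epsilon,1/\epsilon)$, and $A>0$ with the following property. For every bounded real radial function $W$ with
\begin{equation}\label{admissible}
|W(x)|\le M|x|^{-2m}1_{\{|x|<\epsilon\}}+\epsilon|x|^{-1}1_{\{|x|>1/\epsilon\}},
\end{equation}
there is a real function $w[W]\in C^\infty(\R)$, supported in $I$, such that $|w[W]|+|w[W]'|\le A$ and $1$ is an eigenvalue of $H_0+W+w[W](|x|)$. The map $W\mapsto w[W]$ is continuous from the norm $\|\jx W\|_\infty$ to the supremum norm.
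\end{lemma}

\begin{proof}
Let $J\in\mathcal H_\ell$ be a nonzero smooth solution of $(\Delta+1)J=0$ on $\R^n$. Its profile is given by a Bessel function, and $J=O(|x|^{-(n-1)/2})$. So $J\in L^2_{-1}$.

The equation $-\Delta u=e^{2\pi i/m}u$ has an exponentially decaying solution on $\R^n\setminus\{0\}$ with angular part $Y_\ell$, given by a Hankel function. Its real or imaginary part is a nonzero function $\Theta\in\mathcal H_\ell$ with $(H_0-1)\Theta=0$ away from the origin.

The profiles of $J$ and $\Theta$ are real analytic. After changing signs, both are positive on some compact interval $I\subset(0,\infty)$ of positive length. Using a radial cutoff, form a convex combination $\Psi$ of $J$ and $\Theta$ which passes from $J$ to $\Theta$ in the interior of the shell $\{|x|\in I\}$. Then $\Psi\in H^{2m}\cap\mathcal H_\ell$ is smooth, its profile is positive on $I$, and $f_0=(H_0-1)\Psi$ is supported in the shell. Also fix a smooth $\eta\in\mathcal H_\ell$, supported in the shell, with $\langle\eta,J\rangle=1$.

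Let $X=L^2_1\cap\mathcal H_\ell$. For $f\in X$, the restriction of $\widehat f$ to the unit sphere is a fixed multiple of $\langle f,J\rangle Y_\ell$. So the Fourier transform of $f-\langle f,J\rangle\eta$ belongs to $H^1$ and has zero trace on the unit sphere. By Hardy's inequality,
\[
Gf=(H_0-1)^{-1}\big(f-\langle f,J\rangle\eta\big)
\]
defines a bounded operator $G:X\to H^{2m}\cap\mathcal H_\ell$.

Let $\chi\in C_0^\infty$ be radial, with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Then
\[
H_0(\chi Gf)=\chi f+Kf,\qquad Kf=\chi\big(Gf-\langle f,J\rangle\eta\big)+[H_0,\chi]Gf,
\]
and $K:X\to L^2$ is compact. Hence, as $\epsilon\to0$,
\[
\big\|1_{\{|x|<\epsilon\}}|x|^{-2m}G\big\|_{X\to L^2}\le\rho_\ell+\big\|1_{\{|x|<\epsilon\}}TK\big\|_{X\to L^2}=\rho_\ell+o(1).
\]
Uniformly over $W$ satisfying \eqref{admissible}, we therefore have
\[
\|WG\|_{X\to X}\le2M\rho_\ell+o(1),\qquad\|W\Psi\|_X=o(1).
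\]
The second bound uses $\Psi=O(|x|^\ell)$ at the origin. For small $\epsilon$ the first norm is at most $1/2$. Put
\[
f=-(1+WG)^{-1}W\Psi,\qquad\psi=\Psi+Gf .
\]
Then $\|f\|_X=o(1)$ and $f=-W\psi$. Consequently
\[
(H_0+W-1)\psi=f_0-\langle f,J\rangle\eta .
\]

By the one-dimensional Sobolev embedding, the profile of $Gf$ is $o(1)$ in $C^1(I)$. Fix $\epsilon$ so small that $I\subset(\epsilon,1/\epsilon)$ and the profile of $\psi$ has a uniform positive lower bound on $I$. Since $W$ vanishes near the shell, $\psi$ is smooth there. On $I$, define $w[W]$ as the profile of $\langle f,J\rangle\eta-f_0$ divided by the profile of $\psi$, and set $w[W]=0$ elsewhere. This function is smooth and uniformly bounded in $C^1$, and $(H_0+W+w[W]-1)\psi=0$.

Finally, $WG$ and $W\Psi$ depend continuously on $W$ in the norm $\|\jx W\|_\infty$. Hence so do $f$, $\psi$ and $w[W]$.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

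We may assume that $\mathcal G$ is nonempty. List it as $g_1,g_2,\dots$, with repetitions if it is finite. We choose parameters inductively. Suppose they have been chosen for all $i<j$. Put
\[
M_j=1+\max_{i<j}|g_j/g_i|\,A_iR_i^{2m},\qquad M_1=1,
\]
and take $\ell_j>2m$ with $8M_j\rho_{\ell_j}\le1$. Lemma \ref{shell} provides $\epsilon_j$, $I_j=[r_j,R_j]$, $A_j$, and a map $w_j[\,\cdot\,]$. Now choose $k_j>0$ so small that
\begin{equation}\label{k1}
r_j/k_j\ge j,\qquad|g_j|^{-1}A_jR_j^\beta k_j^{2m-\beta}\le1,
\end{equation}
and, for every $i<j$,
\begin{equation}\label{k2}
\frac{k_jR_i}{k_i}<\epsilon_j,\qquad\frac{k_ir_j}{k_j}>\frac1{\epsilon_i},\qquad\Big|\frac{g_i}{g_j}\Big|A_jR_j\Big(\frac{k_j}{k_i}\Big)^{2m-1}\le\epsilon_i .
\end{equation}

Let $\mathcal K$ be the set of potentials
\[
V=\sum_jV_j,\qquad V_j(x)=g_j^{-1}k_j^{2m}\,u_j(k_j|x|),
\]
where $u_j$ is real, supported in $I_j$, bounded by $A_j$, and has Lipschitz constant at most $A_j$. By \eqref{k2} the shells supporting the $V_j$ are disjoint. By \eqref{k1} they lie in $\{|x|\ge j\}$, and $|V(x)|\le|x|^{-\beta}$. Since $\beta>1$, the Arzel\`a--Ascoli theorem shows that the convex set $\mathcal K$ is compact in the norm $\|\jx V\|_\infty$.

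For $V\in\mathcal K$ put
\[
W_j(x)=g_jk_j^{-2m}\sum_{i\ne j}V_i(x/k_j).
\]
The term with index $i$ is supported where $|x|\in(k_j/k_i)I_i$, and it is bounded by $|g_j/g_i|(k_i/k_j)^{2m}A_i$. If $i<j$, it is therefore supported in $\{|x|<\epsilon_j\}$ and bounded by $M_j|x|^{-2m}$. If $i>j$, we use \eqref{k2} with $i$ and $j$ exchanged. The term is then supported in $\{|x|>1/\epsilon_j\}$ and bounded by $\epsilon_j|x|^{-1}$. So $W_j$ is bounded and satisfies \eqref{admissible} with $M_j$ and $\epsilon_j$.

Replacing each $u_j$ by $w_j[W_j]$ defines a map $\mathcal K\to\mathcal K$. It is continuous, because each component is continuous and the tails are uniformly small. By Schauder's theorem it has a fixed point $V$. This potential is smooth and radial, and for every $j$,
\[
g_jk_j^{-2m}V(x/k_j)=W_j(x)+w_j[W_j](|x|).
\]
By Lemma \ref{shell} and scaling, $k_j^{2m}$ is an eigenvalue of $(-\Delta)^m+g_jV$. Hence $\mathcal G\subset\mathcal E$. \qed

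\end{document}
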